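\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{coro}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\cB}{\overline{\mathbb{B}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ch}[1]{\langle #1\rangle}
\DeclareMathOperator{\IIm}{Im}
\DeclareMathOperator{\RRe}{Re}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\id}{id}

\title{\bf Compositions of slice regular maps:\\ absence of invariants and a Riemann mapping theorem}
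\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that compositions of regular M\"obius transformations approximate every diffeomorphism of the closed quaternionic ball which is isotopic to the identity, and that $O(m)$ of them carry any $m$ points to any others. Hence slice regular self-maps have no geometric invariant, which answers a question of Arcozzi and Sarfatti. We then show that a fixed number $N$ of univalent slice regular functions suffices to approximate, by composition, every orientation preserving embedding of the ball. A domain is exhausted by images of the ball under such compositions if and only if it is diffeomorphic to $\RR^4$.
\end{abstract}

\bigskip

{\small
\noindent{\bf Notation.} \it Quaternions are written $q=x_0+x_1i+x_2j+x_3k=(x_0,x')$, and $\p_l=\p/\p x_l$. We let $B(c,R)$ be the open ball with centre $c$ and radius $R$, $\BB=B(0,1)$, and $\HH^+=\{x_0>0\}$. The sphere of imaginary units is $\s$, and $L_I=\RR+\RR I$ for $I$ in $\s$. We often split $q=\zeta+wj$ with $\zeta,w$ in $L_i$. For quaternions $[p,q]=pq-qp$, while for vector fields $[X,Y]$ is the Lie bracket, $\exp(tX)$ the flow and $\phi_*X$ the push-forward. The symbol $\ch{x_l\mapsto F}$ stands for the map which replaces the coordinate $x_l$ by $F$ and leaves the other three unchanged. Smooth means $C^\infty$. \rm
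}

\section{Introduction}

A function on $\BB$ is \emph{slice regular} (briefly, \emph{regular}) if it is the sum of a power series $\sum q^na_n$. The theory is due to Gentili and Struppa \cite{GS} and is presented in \cite{GSS}. Stoppato \cite{Sto} proved that the regular bijections of $\BB$ are the \emph{regular M\"obius transformations}
\[
q\mapsto M_a(q)u,\qquad M_a(q)=(1-q\overline a)^{-*}*(q-a),\qquad a\in\BB,\ |u|=1 .
\]
Their complex counterparts preserve the Poincar\'e metric, and much of function theory in the disc rests on this fact. One would like to know which geometry plays the same role on $\BB$.

Bisi and Stoppato \cite{BS2} found that the Poincar\'e metric of $\BB$ does not. Arcozzi and Sarfatti \cite{AS} derived a second candidate from the reproducing kernel of the quaternionic Hardy space:
\[
|d|^2_{g(q)}=\frac{|d_1|^2}{(1-|q|^2)^2}+\frac{|d_2|^2}{|1-q^2|^2},\qquad q,d_1\in L_I,\quad d_2=d-d_1\perp L_I .
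\]
All isometries of $g$, however, preserve the real diameter. They went on to prove that no Riemannian metric is invariant under both the regular M\"obius transformations and the isometries of $\s$, and they left open the existence of an invariant of some other nature. More recently, Quiroga-Barranco \cite{QB1,QB2} recovered $g$ from the transformations which send a given point to the origin, and studied it by means of $Sp(1,1)$.

A composition of regular maps is seldom regular, yet an invariant has to be preserved by all compositions. In this article we determine what these compositions can do.

\begin{teo}\label{moebius}
{\bf(I)} Every diffeomorphism $\Phi$ of $\cB$ which is smoothly isotopic to the identity is a limit in $C^\infty(\cB)$ of finite compositions of regular M\"obius transformations. The compositions can be chosen to agree with $\Phi$, to any given order, at finitely many given points of $\BB$.

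\noindent{\bf(II)} There is a constant $C$ such that any $m$ distinct points of $\BB$ can be carried, in the given order, to any other $m$ distinct points by a composition of at most $Cm$ regular M\"obius transformations. Fewer than $4m/7$ do not suffice in general.
\end{teo}

The question of \cite{AS} therefore has a negative answer, even if invariance is only required up to a constant.

\begin{coro}\label{noinv}
{\bf(a)} Let $\Theta$ be any function of the $r$-jets of $m$ positively oriented coordinate systems centred at distinct points of $\BB$. If $\Theta$ is invariant under the regular M\"obius transformations, it is constant. In particular, there is no invariant Finsler metric, conformal structure, affine connection or volume form.

\noindent{\bf(b)} Let $\Theta\ge0$ be any function of $m$ distinct points of $\BB$, and let $L\ge1$. If $\Theta(Mp_1,\dots,Mp_m)\le L\,\Theta(p_1,\dots,p_m)$ for all regular M\"obius transformations $M$ and all $p_1,\dots,p_m$, then $\sup\Theta\le L^{Cm}\inf\Theta$. In particular, a continuous pseudodistance for which the regular self-maps of $\BB$ are uniformly Lipschitz vanishes identically.
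\end{coro}

This does not conflict with the Schwarz--Pick lemma of \cite{BS1}, which is stated in terms of regular quotients. We also show, in Theorem \ref{maximal}, that the symmetry of $g$ can hardly be enlarged: adjoining a regular M\"obius transformation to its group of direct isometries produces nothing new, or the classical M\"obius group, or a dense group.

The same flexibility has a positive side, which concerns the Riemann mapping problem. A symmetric slice domain with simply connected slices, other than $\HH$, is the image of $\BB$ under the regular extension of a planar Riemann map \cite{GGS}. That construction says nothing about domains without symmetry. We call a regular function on a ball with real centre \emph{univalent} if it is a diffeomorphism onto its image. Such a function is determined by its values on an interval, so the class is very small. Nevertheless, a \emph{bounded} number of its members can imitate any embedding.

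\begin{teo}\label{depth}
There is an integer $N$ with the following property. For every orientation preserving smooth embedding $\Phi:\cB\to\HH$ and every $\eps>0$, there are univalent regular functions $f_1,\dots,f_N:\BB\to\HH$ such that $F=f_N\circ\dots\circ f_1$ is defined on $\BB$ and $|F-\Phi|<\eps$ there.
\end{teo}

\begin{coro}\label{riemann}
For a domain $\Omega\subseteq\HH$ the following are equivalent:
\begin{itemize}
\item[(i)] $\Omega$ is diffeomorphic to $\RR^4$;
\item[(ii)] for every compact $K\subset\Omega$ there are univalent regular functions $f_1,\dots,f_N$ on $\BB$ such that $K\subset f_N\circ\dots\circ f_1(\BB)\subseteq\Omega$.
\end{itemize}
\end{coro}

In (i) one cannot write ``homeomorphic'', because $\HH$ contains exotic copies of $\RR^4$ \cite{DF}. The conclusion of Theorem \ref{depth} is necessarily approximate and fails for $N=1$. Our value of $N$ is large, and we do not know the best one. The functions $f_n$ are not claimed to be self-maps of $\BB$.

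Part (I) of Theorem \ref{moebius} has relatives in other settings. Lukatskii \cite{Luk} proved that the M\"obius group is maximal among the closed connected groups of diffeomorphisms of a sphere; see \cite{Ogi,BL} for the corresponding Lie algebras. Koll\'ar and Mangolte \cite{KM} used his work to show that birational diffeomorphisms of the two-sphere are dense. Here the boundary has to be treated together with the interior. The passage from vector fields to maps follows the scheme of Anders\'en and Lempert \cite{AL}. The proof of Theorem \ref{depth} uses Kolmogorov's superposition theorem \cite{Kol}, Anderson's infinite repetition trick \cite{And} and Klee's trick for moving graphs \cite{Klee}. Approximation of diffeomorphisms by an unbounded number of maps which change one coordinate is known, see e.g. \cite{Tes}; the point for us is the bound.

Section \ref{prel} contains background material. Parts (I) and (II) of Theorem \ref{moebius} are proved in Sections \ref{group} and \ref{half}, and Theorem \ref{depth} in Section \ref{bounded}.

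\section{Preliminaries}\label{prel}

The $*$-product of two regular functions on $B(0,R)$ is obtained by convolving their coefficients. We write $f^{-*}$ for the $*$-inverse of $f$, and $f^c$ for the series with conjugate coefficients. If $f(q)\ne0$, then (see \cite{GSS})
\begin{equation}\label{star}
f*h(q)=f(q)\,h(S_f(q)),\qquad\text{where }S_f(q)=f(q)^{-1}qf(q).
\end{equation}
Suppose that $f$ and $h$ are regular and $*$-invertible near $\cB$. Then they have no zeros, and \eqref{star} gives
\begin{equation}\label{anti}
S_{f*h}=S_h\circ S_f .
\end{equation}
Hence $S_f$ is a diffeomorphism of $\cB$. It is the identity if $f$ has real coefficients. We call $T_a=S_{1-qa}$, $a\in\BB$, a \emph{twist}. By \eqref{anti}, $T_a^{-1}=T_{\overline a}$. By \cite{BS2},
\begin{equation}\label{fact}
M_a=C_a\circ T_a,\qquad C_a(q)=(1-q\overline a)^{-1}(q-a).
\end{equation}
Here $C_a$ is the hyperbolic translation along a diameter which takes $a$ to $0$. The \emph{classical M\"obius group} $\cC$, made of the direct isometries of the Poincar\'e metric, is the simple group $SO_0(4,1)$. Each of its elements is a map $C_a$ followed by an element of $SO(4)$.

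\begin{lem}\label{words}
There is $n_0$ such that every element of $\cC$ and every twist is a composition of $n_0$ regular M\"obius transformations. The finite compositions of regular M\"obius transformations form a group $\cG$, which is generated by $\cC$ and the twists.
\end{lem}
\begin{proof}
For $\lambda$ real and $|u|=1$ we have $C_{\lambda u}(q)=M_\lambda(q\overline u)u$, so each $C_a$ needs two factors. The compact symmetric set $\Sigma=\{C_a:|a|\le1/2\}$ generates a group which contains all the $C_a$ and is normalized by $SO(4)$. This group is normal in $\cC$, hence equal to $\cC$. By Baire's theorem some power of $\Sigma$ has interior points, so some power contains the compact set $SO(4)$. This settles the case of $\cC$. The rest follows from \eqref{fact} and $T_a^{-1}=T_{\overline a}$.
\end{proof}

Let $\Diff(\cB)$ be the group of diffeomorphisms of $\cB$ with the $C^\infty$ topology, and let $\Diff_0(\cB)$ consist of those which are smoothly isotopic to the identity. Let $\fX$ be the space of smooth vector fields on $\cB$ tangent to $\p\BB$. The next lemma is standard.

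\begin{lem}\label{lie}
Let $H$ be a closed subgroup of $\Diff(\cB)$, and let $\fh$ be the set of the fields in $\fX$ whose flow lies in $H$. Then $\fh$ is a closed Lie subalgebra, invariant under $H$, which contains the initial velocity of every smooth curve in $H$ through the identity. If $\fh=\fX$, then $H\supseteq\Diff_0(\cB)$.
\end{lem}
\begin{proof}
Let $c(s,t)$ be a smooth family in $\Diff(\cB)$ with $c(s,0)=\id$ and $\p_tc(s,0)=X_s$. The maps $c(\frac{n-1}n,\frac1n)\circ\dots\circ c(0,\frac1n)$ converge in $C^\infty$ to the time-one map of $X_s$. This is the convergence theorem for one-step methods \cite[II.3]{HNW}, applied to the equation and to its prolongations to jets. Taking $c$ independent of $s$ gives the assertion on velocities, and so $\fh$ is a vector space. It is clearly closed and invariant. Differentiating $\exp(tX)_*Y$ shows that it is a Lie algebra. For the last assertion take $c(s,t)=\exp(tX_s)$, where $X_s$ generates an isotopy.
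\end{proof}

We shall also use the disc theorem \cite[Chapter 8]{Hir}. It says that an orientation preserving embedding into $\BB$ of finitely many disjoint closed balls of $\BB$ extends to a compactly supported diffeomorphism of $\BB$, isotopic to the identity through such maps. The same holds with $\HH$ in place of $\BB$.

\section{The group generated by the regular M\"obius transformations}\label{group}

We first record how twists act on rotations. Let $a\in\BB\cap L_i$, and let $\mu=(1-qa)*(1-q\overline a)^{-*}$. This function has coefficients in $L_i$, and on $L_i$ it equals $(1-za)/(1-z\overline a)$. If $f$ has coefficients in $L_i$, then $j*f=f^c*j$. Hence \eqref{anti} gives, for $c$ in $L_i$ and $n\ge0$,
\begin{equation}\label{conj}
T_a^{-n}\circ S_{1+cj}\circ T_a^n=S_{1+\mu^{*n}cj}.
\end{equation}
Note that $S_{1+cj}$ belongs to $SO(4)$.

\subsection{Density}

\begin{pro}\label{dense}
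A closed subgroup $H$ of $\Diff(\cB)$ which contains $\cC$ and one twist $T_a$, with $a\notin\RR$, contains $\Diff_0(\cB)$.
\end{pro}
\begin{proof}
We show that $\fh=\fX$. After conjugation by a rotation, we may assume that $a\in L_i$. For imaginary $J$, let $R_J$ be the field $q\mapsto qJ$.

\emph{We first produce quadratic fields.} Replace $c$ by $tc$ in \eqref{conj} and differentiate at $t=0$. We find that $[q,h(q)]$ belongs to $\fh$ whenever $h=\sum\mu^{*n}c_nj$ is a finite sum with $c_n$ in $L_i$. Fix $1<r<1/|a|$. On $L_i$, the function $\mu$ is a nonconstant M\"obius map which takes $\{|z|\le r\}$ onto a closed disc. Expanding its inverse about the centre of that disc, we see that $z$ is a uniform limit on $\{|z|\le r\}$ of polynomials in $\mu(z)$. By Cauchy's estimates, $qj$ is a limit in $C^\infty(\cB)$ of functions $h$ as above. Thus $[q,qj]=q[q,j]$ is in $\fh$.

Conjugating by $SO(4)$ and taking linear combinations, we obtain $q[uq,J]\in\fh$ for all $u$ in $\HH$ and all imaginary $J$. A direct computation gives
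\[
[q,i]+[jq,k]-[kq,j]=4x_0i .
\]
Hence $x_0R_i\in\fh$. Using $SO(4)$ again, $\ell R_J\in\fh$ for every real linear form $\ell$ and every $J$.

\emph{Next we show that $\varphi R_i\in\fh$ for all $\varphi$ in $C^\infty(\cB)$.} We complexify, with a new imaginary unit $\iota$. Since $[R_I,R_J]=R_{[I,J]}$, the fields
\[
Z_0=-\iota R_i,\qquad Z_\pm=\pm\tfrac12(R_j\mp\iota R_k)
\]
satisfy $[Z_0,Z_\pm]=\pm2Z_\pm$ and $[Z_+,Z_-]=Z_0$. Say that $P$ has weight $w(P)$ if $Z_0P=w(P)P$. The linear forms have a basis of elements of weight $\pm1$. For monomials $P,Q$ in this basis,
\begin{equation}\label{witt}
[PZ_0,QZ_0]=(w(Q)-w(P))\,PQ\,Z_0 .
\end{equation}
We claim that $PZ_0$ lies in the complexification of $\fh$ for every monomial $P$. This is known in degrees $0$ and $1$, and follows from \eqref{witt} in degree $2$ and weight $0$. Let $u,v$ be linear forms of weight $1$. Then $Z_+u=0$, the form $v'=Z_-v$ has weight $-1$, and
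\[
[uZ_0,v'Z_+]=uv'Z_+,\qquad [vZ_+,uZ_-]=uvZ_0-uv'Z_+ .
\]
This settles degree $2$ and weight $2$, and complex conjugation settles weight $-2$.

Now take a monomial of degree $d\ge3$. By symmetry we may suppose that its weight is nonnegative. If it has a linear factor $Q$ of weight $-1$, the remaining factor $P$ has positive weight. Otherwise, any linear factor $Q$ has weight $1$ and $w(P)=d-1\ge2$. In both cases \eqref{witt} completes the induction. Our assertion follows, because polynomials are dense in $C^\infty(\cB)$.

\emph{Finally we reach all of $\fX$.} The set
\[
\mathfrak m=\{X\in\fX:\ \varphi X\in\fh\text{ for all }\varphi\in C^\infty(\cB)\}
\]
is a $C^\infty(\cB)$-module, invariant under $\cC$, which contains $R_i$. The Lie algebra of $\cC$ is simple, so it lies in $\mathfrak m$. In particular $\mathfrak m$ contains every $R_J$ and, for $b$ in $\HH$, the velocity of $C_{-tb}$, which is
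\[
b-q\overline bq=(1-|q|^2)b+2q\IIm(\overline qb).
\]
The last summand is a combination of the $R_J$ with smooth coefficients, so $(1-|q|^2)b\in\mathfrak m$. If $X\in\fX$, then $\RRe(\overline qX)=(1-|q|^2)\psi$ with $\psi$ smooth. Therefore
\[
X=(1-|q|^2)(X+\psi q)+q\IIm(\overline qX)\in\mathfrak m .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{moebius} (I)}

By Lemma \ref{words} and Proposition \ref{dense}, the closure of $\cG$ contains $\Diff_0(\cB)$. It remains to match the $r$-jets of $\Phi$ at given points $p_1,\dots,p_m$.

Diffeomorphisms act by left composition on the manifold $\mathcal J$ of $m$-tuples of invertible $r$-jets at these points. Let $\sigma\in\mathcal J$ be the tuple given by $\Phi$. The tangent space $T_\sigma\mathcal J$ is the space of $r$-jets of vector fields at the points $\Phi(p_\nu)$. Let $Y=q^2-1$ be the velocity of $M_\lambda$, $\lambda$ real, and let $V\subseteq T_\sigma\mathcal J$ be spanned by the jets of the fields $\gamma_*Y$, $\gamma\in\cG$.

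Since $V$ is closed, it contains the jets of $\phi_*Y$ for all $\phi$ in $\Diff_0(\cB)$, and hence those of $[Y,X]$ for all $X$ in $\fX$. The field $Y$ has no zeros in $\BB$. Near each $\Phi(p_\nu)$ it is therefore a coordinate field, and $[Y,X]$ can be prescribed there at will. Thus $V=T_\sigma\mathcal J$.

Choose $\gamma_1,\dots,\gamma_d$ in $\cG$ such that the $\gamma_{n*}Y$ give a basis of $V$, and put
\[
W_t=\prod_n\gamma_n\circ M_{t_n}\circ\gamma_n^{-1}\in\cG .
\]
Let $\Psi\in\cG$ tend to $\Phi$. By the implicit function theorem there is $t=t(\Psi)\to0$ such that $W_t\circ\Psi$ has the jets $\sigma$. \qed

\smallskip
Corollary \ref{noinv} (a) follows, since by the disc theorem $\Diff_0(\cB)$ is transitive on the jets considered there.

\subsection{Relation with the Hardy metric}

By \cite{AS}, the group $\Gamma$ of direct isometries of $g$ is generated by the maps $\pm M_\lambda$, with $\lambda$ real, and by the rotations $q\mapsto\overline uqu$. Let $\Diff^+(\BB)$ be the group of orientation preserving diffeomorphisms of the open ball, with the topology of $C^\infty$ convergence on compact sets.

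The Cayley map $K(q)=(1-q)^{-1}(1+q)$ takes $\BB$ onto $\HH^+$. It turns the $M_\lambda$ into dilations and $q\mapsto-q$ into $q\mapsto q^{-1}$. It turns $\cC$ into the group generated by these maps, the rotations and the imaginary translations.

\begin{teo}\label{maximal}
Let $f=M_au$ be a regular M\"obius transformation not in $\Gamma$, and let $H$ be the closed subgroup of $\Diff^+(\BB)$ generated by $\Gamma$ and $f$. If $a$ is real, $H=\cC$. Otherwise $H=\Diff^+(\BB)$.
\end{teo}
\begin{proof}
We have $f(\pm1)=\pm(1\mp\overline a)^{-1}(1\mp a)u$. If $f$ preserved $\{1,-1\}$, then $a$ would be real and $u=\pm1$, which is excluded. Replacing $f$ by $-f$ if necessary, we may assume that $f^{-1}(-1)\neq\pm1$. The field $X=f_*Y$ then does not vanish at $-1$, and its flow lies in $H$.

In the coordinates of $\HH^+$, $X$ is smooth up to the boundary and $X(0)=v$ is imaginary and nonzero. For $s>0$ the flow of $q\mapsto X(sq)$ is obtained from that of $X$ by conjugation with a dilation and a linear change of time. Letting $s\to0$, we see that $H$ contains the translations by $tv$, $t\in\RR$. Hence $H\supseteq\cC$.

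If $a$ is real, then $f\in\cC$ and we are done. Otherwise $T_a\in H$ by \eqref{fact}, and Proposition \ref{dense} applies to $H\cap\Diff(\cB)$. By the disc theorem, $\Diff_0(\cB)$ is dense in $\Diff^+(\BB)$.
\end{proof}

\section{Finite configurations in the right half space $\HH^+$}\label{half}

In this section all maps are transported to $\HH^+$ by means of $K$. For $c$ in $L_i$ define
\[
E_c(\zeta+wj)=\zeta+\Big(w+\frac{c}{\zeta+1}\Big)j .
\]
A \emph{shear} will be a conjugate of some $E_c$ by an element of $\cC$.

\begin{lem}\label{shear}
There are maps $E^\eps_c$, continuous in $c$, each a composition of a bounded number of regular M\"obius transformations, such that $E^\eps_c(q)\to E_c(q)$ as $\eps\to0$, locally uniformly in $(c,q)$.
\end{lem}
\begin{proof}
The map $K$ commutes with the rotations $q\mapsto u^{-1}qu$, so it transports $S_f$ to $S_{f\circ K^{-1}}$. Put $b=\eps+i$ and $a=K^{-1}(b)$. On $L_i$, the function $\mu\circ K^{-1}$ is a unimodular constant times $(\zeta+b)/(\zeta+\overline b)$. The regular extension of this quotient is
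\[
\omega(q)=\big((q+\eps)^2+1\big)^{-1}(q^2+2qb+b^2).
\]
By \eqref{conj} with $n=1$ and Lemma \ref{words}, the map $S_f$ with $f=1-\frac14\eps^2\omega cj$ is a composition of boundedly many regular M\"obius transformations. The map $A(q)=i+\eps q$ belongs to $\cC$, and we set $E^\eps_c=A^{-1}\circ S_f\circ A$.

Let $p=i+\eps(\zeta+wj)$. Since $wj$ anticommutes with $i$, we have $(p+\eps)^2+1=2\eps i(\zeta+1)+O(\eps^2)$. Moreover $p^2+2pb+b^2=-4+O(\eps)$. Hence
\[
f(p)=1-\frac{\eps\,ic}{2(\zeta+1)}\,j+O(\eps^2),\qquad
S_f(p)=p+[p,f(p)]+O(\eps^2)=p+\frac{\eps\,c}{\zeta+1}\,j+O(\eps^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{moebius} (II)]
Conjugating $E_c$ by dilations, we see that
\[
w\mapsto w+\sum_{n=1}^m\frac{c_n}{\zeta+n}
\]
is a product of $m$ shears. We call such a map, or a conjugate of it by $\cC$, a \emph{move}. The Cauchy matrix $(1/(\zeta_\nu+n))$ is invertible when $\zeta_1,\dots,\zeta_m$ are distinct. So, if $m$ points have distinct $\zeta$-coordinates, one move changes their $w$-coordinates at will.

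\emph{We first connect any two configurations by eight moves and six elements of $\cC$.} Let $p_1,\dots,p_m$ be distinct, and let $v_1,\dots,v_m$ be imaginary quaternions with distinct $j$-components. A rotation and two moves take each $p_\nu$ to $\RRe p_\nu+v_\nu$. Indeed, a generic rotation of $\IIm\HH$ makes the $\zeta$-coordinates distinct, and a first move adjusts $x_2$ and $x_3$. A second move, in which $j$ plays the role of $i$, adjusts $x_1$.

Apply this with $v_\nu=s_\nu i+\nu j$, where $s_\nu$ is chosen so that $|\RRe p_\nu+v_\nu|^2=R\RRe p_\nu$. This is possible if $R$ is large. The map $q\mapsto Rq^{-1}$ now makes all real parts equal to $1$. A second application leads to the points $1+\nu j$. Since the inverse of a move is a move, any configuration $p$ is taken to any other configuration $p'$ by a product $W$ of $8m$ shears and six elements of $\cC$.

\emph{Next we cover a neighbourhood of $p'$ by $4m$ further shears.} The maps $E_{tc}$ form a flow. Let $V\subseteq\bigoplus_\nu T_{p'_\nu}\HH^+$ be spanned by the velocities at $p'$ of the flows $\gamma\circ E_{tc}\circ\gamma^{-1}$, $\gamma\in\cC$. Suppose that the points $\gamma^{-1}(p'_\nu)$ have distinct $\zeta$-coordinates. Then, by the Cauchy matrix again, $V$ contains the plane $\gamma_*(L_ij)$ in each summand separately. Such $\gamma$ are dense in $\cC$, since they form the complement of a proper analytic subset. So the conclusion holds for all $\gamma$, and $V$ is the whole direct sum. Choose $4m$ flows whose velocities form a basis, and let $U_t$, $t\in\RR^{4m}$, be their product. Then $t\mapsto U_tW(p)$ is a local diffeomorphism at $0$, with value $p'$.

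Now replace each of the $12m$ shears by its approximation from Lemma \ref{shear}. We obtain continuous maps of $t$ which converge uniformly to $t\mapsto U_tW(p)$ on a small closed ball. By degree theory, they take the value $p'$ when $\eps$ is small. By Lemma \ref{words}, the resulting composition has $O(m)$ factors.

For the lower bound, the compositions of $n$ factors depend smoothly on $7n$ parameters. If $7n<4m$, they take $p$ to a set of measure zero in $\BB^m$.
\end{proof}

Corollary \ref{noinv} (b) is an immediate consequence.

\section{Compositions of bounded length}\label{bounded}

Let $G$ be a continuous map from an open subset of $\HH$ to $\HH$. We say that $G$ has \emph{depth at most $n$} if, on each compact subset of its domain, it is a uniform limit of compositions of $n$ univalent regular functions. Here each function is defined on a ball with real centre, and the compositions must be defined on the compact set. Depths add under composition, and a bound on the depth passes to locally uniform limits. A family has \emph{bounded depth} if the same $n$ works for all its members.

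An \emph{axial map} is a diffeomorphism of $\HH$ of the form $\ch{x_l\mapsto\phi(x)}$ with $\p_l\phi>0$. We shall prove that axial maps have bounded depth, and that a bounded number of them produces any embedding. Both steps use the following two devices.

If $\Phi$ is a compactly supported diffeomorphism of $\HH$, let $\tau=\ch{x_0\mapsto x_0+T}$, where $T$ exceeds the diameter of the support. The maps $\tau^n\Phi\tau^{-n}$, $n\ge0$, have disjoint supports which leave every compact set. So their product $h$ is an orientation preserving diffeomorphism, and
\begin{equation}\label{anderson}
\Phi=h\tau h^{-1}\tau^{-1}.
\end{equation}

Given $\delta>0$, let $\chi\ge0$ be a smooth $\delta$-periodic function which vanishes near $\delta\ZZ$ and satisfies $\chi(s)+\chi(s+\delta/2)=1$. The eight functions
\begin{equation}\label{partition}
\chi_c(x')=\prod_{l=1}^3\chi(x_l+c_l),\qquad c\in\{0,\delta/2\}^3,
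\end{equation}
add up to $1$. Each $\chi_c$ is supported in a union of closed cubes, one inside each open cell of the grid $\delta\ZZ^3-c$.

\subsection{Axial maps as limits of regular compositions}

\begin{pro}\label{axial}
The affine maps with positive determinant and the axial maps have bounded depth.
\end{pro}
\begin{proof}
We obtain larger and larger families of bounded depth. Put $L_\eps(x_0,x')=(x_0,\eps x')$.

\emph{1. Affine maps.} Translations and dilations are regular, and $SO(4)$ has bounded depth by Lemma \ref{words}. The function $Q(q)=q^2$ is univalent on each ball $B(R,R)$, so it has depth one on $\HH^+$. Its differential at $c+i$, $c>0$, is the limit of $\eps^{-1}\big(Q(c+i+\eps q)-Q(c+i)\big)$, and equals
\[
\zeta+wj\mapsto2(c+i)\zeta+2cwj .
\]
Up to a similarity this is $\zeta+wj\mapsto\zeta+swj$, with $s$ arbitrary in $(0,1)$. Using $SO(4)$ and dilations, we can thus multiply any two coordinates by any positive number. Four such operations give any positive diagonal matrix, and the singular value decomposition concludes the step. From now on we may permute the coordinates in the families below, since these families are invariant under changes of sign.

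\emph{2. The maps $\ch{x_1\mapsto x_1+p(x_0)}$, with $p$ continuous.} Let $P$ be a real polynomial. For small $\eps$, the function $f_\eps(q)=q+\eps P(q)i$ is univalent on any given ball, and $L_\eps^{-1}\circ f_\eps\circ L_\eps(q)\to q+P(x_0)i$. Now apply the Weierstrass theorem.

\emph{3. The maps $\ch{x_2\mapsto x_2+f(x_0,x_1)}$, with $f$ continuous.} By Kolmogorov's theorem \cite{Kol}, on any square $f$ is a sum of five terms $k(p(x_0)+r(x_1))$, with $k,p,r$ continuous on $\RR$. Put $\Sigma=\ch{x_3\mapsto\eps x_3+p(x_0)+r(x_1)}$. Then
\[
\Sigma^{-1}\circ\ch{x_2\mapsto x_2+k(x_3)}\circ\Sigma=\ch{x_2\mapsto x_2+k(\eps x_3+p(x_0)+r(x_1))},
\]
and we let $\eps\to0$.

\emph{4. Changes of $x_0$ which preserve volume.} Let $\ch{x_0\mapsto\psi(x_0,x_3)}$ be axial, and let $\psi^{-1}$ denote the inverse of $\psi$ in the first variable. Apply successively
\[
\ch{x_1\mapsto x_1+\psi-x_0},\qquad\ch{x_0\mapsto x_0+x_1},\qquad\ch{x_1\mapsto x_1+\psi^{-1}-x_0}.
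\]
The result is $(x_0,x_1)\mapsto(\psi+x_1,\ \psi^{-1}(\psi+x_1)-x_0)$. Conjugating by $\ch{x_1\mapsto\eps x_1}$, we obtain in the limit
\[
P^1_\psi:\ (x_0,x_1)\mapsto(\psi,\ x_1/\p_0\psi).
\]
We write $P^l_\psi$ for the same map with $x_l$ in the role of $x_1$, when $\psi$ depends on $x_0$ alone.

\emph{5. The maps $\ch{x_2\mapsto f(x_1,x_3)\,x_2}$, with $f>0$ continuous.} On $\HH^+$ we have $L_\eps^{-1}\circ Q\circ L_\eps\to E$, where $E(x_0,x')=(x_0^2,2x_0x')$. Let $\psi(x_0)=x_0^2$. On each compact interval of $(0,\infty)$ it extends to a diffeomorphism of $\RR$, so step 4 applies. Now
\[
P^2_{\psi^{-1}}\circ E(x)=(x_0,\ 2x_0x_1,\ 4x_0^2x_2,\ 2x_0x_3),
\]
while for $l=1,3$ the map $P^2_{\psi^{-1}}\circ P^l_\psi$ divides $x_l$ by $2x_0$ and multiplies $x_2$ by $2x_0$. Hence $\ch{x_2\mapsto(2x_0)^4x_2}$ has finite depth on $\HH^+$. Conjugate it by $\ch{x_0\mapsto\eps x_0+\frac12f(x_1,x_3)^{1/4}}$ and let $\eps\to0$.

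\emph{6. The axial maps $\ch{x_0\mapsto\psi(x_0,x_3)}$.} Such a map equals $P^1_\psi\circ\ch{x_1\mapsto(\p_0\psi)\,x_1}$.

\emph{7. General axial maps $\Phi=\ch{x_0\mapsto\phi(x)}$.} Cutting off the vector field of the isotopy $(1-t)x_0+t\phi$, we may assume that $\Phi$ has compact support. Then the map $h=\ch{x_0\mapsto H(x_0,x')}$ in \eqref{anderson} is axial, and
\[
h\tau h^{-1}=\prod_ch\tau_ch^{-1},\qquad\tau_c=\ch{x_0\mapsto x_0+T\chi_c(x')}.
\]
The maps $\tau_c$ have bounded depth. Indeed, if $\Sigma$ multiplies $x_0$ by $\eps+\chi(x_2+c_2)\chi(x_3+c_3)$, then $\Sigma\circ\ch{x_0\mapsto x_0+T\chi(x_1+c_1)}\circ\Sigma^{-1}\to\tau_c$.

Fix a compact set, and consider the finitely many cubes carrying $\chi_c$ which meet its projection to the $x'$-space. Choose smooth functions $p,r$, constant on the edges of these cubes and with widely separated values, so that $y=x_3+p(x_1)+r(x_2)$ maps distinct cubes to disjoint intervals. Interpolating by convex combinations, we find a smooth family $\psi(\cdot,y)$ of increasing diffeomorphisms of $\RR$ such that $\psi(\cdot,y)=H(\cdot,z')$ on the interval of the cube with centre $z'$.

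The map $h_c=\ch{x_0\mapsto\psi(x_0,y)}$ is the conjugate of a map from step 6 by $\ch{x_3\mapsto y}$. So $h_c\tau_ch_c^{-1}$ has bounded depth. Over the cubes it differs from $h\tau_ch^{-1}$ by $O(\delta)$, and elsewhere both maps are the identity. All these maps preserve $x'$, and they are locally Lipschitz in $x_0$, uniformly in $\delta$. Therefore $\prod_ch_c\tau_ch_c^{-1}\to h\tau h^{-1}$ on the compact set as $\delta\to0$.
\end{proof}

\subsection{Factorization into axial maps}

We call a diffeomorphism of $\HH$ \emph{short} if it is a product of at most $n$ maps, each of which is axial or affine with positive determinant. Here $n$ is an absolute constant, which may increase from one statement to the next. Inverses and bounded products of short maps are short.

Any smooth map $\Phi$ of $\HH$ with $\|D\Phi-I\|\le1/2$ is short. In fact, the maps $(\Phi_0,\dots,\Phi_{l-1},x_l,\dots,x_3)$ satisfy the same inequality, so they are orientation preserving diffeomorphisms, and two consecutive ones differ by an axial map.

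\begin{lem}\label{segments}
Let $h$ be an orientation preserving diffeomorphism of $\HH$, and let $\Lambda$ be a finite union of disjoint closed segments. Then $h$ agrees with a short map near $\Lambda$.
\end{lem}
\begin{proof}
Fix a smooth embedding $\lambda:\Lambda\to\RR$, and let $e:\Lambda\to\HH$ be any smooth embedding. The directions of the secants and tangents of $e$ form a null set in the three-sphere. After a rotation, therefore, the projection to the $x'$-space embeds $e(\Lambda)$. A map $\ch{x_0\mapsto x_0+f(x')}$ then makes the real part of $e$ equal to $\lambda$, and three maps $\ch{x_l\mapsto x_l-f_l(x_0)}$ remove the imaginary part. So there is a short map $\alpha$ with $\alpha\circ e=\lambda$. Applying this to the inclusion and to $h|_\Lambda$, we are reduced to the case in which $\Lambda\subset\RR$ and $h$ fixes $\Lambda$ pointwise.

Along $\Lambda$ we then have
\[
Dh=\begin{pmatrix}1&0\\0&A(x_0)\end{pmatrix}\begin{pmatrix}1&b(x_0)\\0&I\end{pmatrix},\qquad\det A>0 .
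\]
Extend $A$ and $b$ smoothly to $\RR$, with $\det A>0$ and $b$ compactly supported. The second factor is the differential along $\Lambda$ of $\ch{x_0\mapsto x_0+\beta(x'/\eps)\,b(x_0)x'}$, where $\beta$ is a bump function equal to $1$ near $0$. This map is axial for small $\eps$.

The first factor is the differential of $(x_0,A(x_0)x')$, and we check that this map is short. If $A$ is triangular with positive diagonal, or if $\|A-I\|\le1/2$, it suffices to change one coordinate at a time. By Gram--Schmidt, it remains to treat $A(x_0)x'=u(x_0)x'\overline{u(x_0)}$, where $u$ is a smooth curve of unit quaternions. The curve omits some point $-v$, so $u=ve^{\theta}$ with $\theta$ smooth, imaginary and $|\theta|<\pi$. Thus $A$ is a constant rotation times the twentieth power of a matrix function within $1/2$ of $I$.

We may now assume that $Dh=I$ on $\Lambda$. At distance at most $3\eps$ from $\Lambda$ we have $h(x)-x=O(\eps^2)$ and $Dh-I=O(\eps)$. Multiply $h(x)-x$ by a cut-off function which equals $1$ near $\Lambda$, is supported in that region and has gradient $O(1/\eps)$. For small $\eps$ this yields a short map.
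\end{proof}

\begin{lem}\label{flows}
Let $h$ be a diffeomorphism of $\HH$ and let $D$ be compact. Then $D$ is covered by $17^4$ open sets $V_\nu$ such that $h\circ\exp(\rho\,\p_l)\circ h^{-1}$ is short, for every $l$ and every smooth $\rho$ with compact support in one of the $V_\nu$.
\end{lem}
\begin{proof}
For small $\eta$, consider the balls $B(p,2\eta)$, $p\in\eta\ZZ^4$, which meet $h(D)$. Sort them according to the class $\nu$ of $p/\eta$ modulo $17$, and let $h(V_\nu)$ be the union of the balls in class $\nu$. Within one class the balls $B(p,8\eta)$ are disjoint. It suffices to find a short map $\theta$ which makes $X=h_*\p_l$ parallel to $\p_0$ on $h(V_\nu)$, because $\theta h\exp(\rho\,\p_l)h^{-1}\theta^{-1}$ is then axial.

Rescale $B(p,8\eta)$ to $B(0,8)$. After multiplication by a constant, $X$ is within $O(\eta)$ in $C^1$ of a constant unit vector $v$, uniformly in $p$. The map $y+tv\mapsto\exp(tX)(y)$, $y\perp v$, is then $C^1$-close to the identity on $B(0,5)$, and it carries $v$ to $X$. Cutting off its inverse, we get a map $\theta_1$ supported in $B(0,4)$, with $\|D\theta_1-I\|\le1/2$. It sends $B(0,2)$ into $B(0,3)$, and there it carries $X$ to $v$.

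Choose a skew matrix $A$ with $\|A\|\le\pi$ and $e^Av=\p_0$. Let $\beta$ be a fixed smooth function equal to $1$ on $[0,3]$ and to $0$ on $[7,\infty)$, and put $\theta_2(y)=e^{\beta(|y|)A}y$. This is the $n$-th power of $y\mapsto e^{\beta(|y|)A/n}y$, whose differential is within $1/2$ of $I$ for some absolute $n$. Performing $\theta_2\circ\theta_1$ simultaneously in all the balls of the class, we obtain $\theta$.
\end{proof}

\begin{pro}\label{short}
Every orientation preserving smooth embedding $\Phi:\cB\to\HH$ is the restriction of a short map.
\end{pro}
\begin{proof}
Extend $\Phi$ to a compactly supported diffeomorphism by the disc theorem, and write it as in \eqref{anderson}. On the compact set $h^{-1}\tau^{-1}(\cB)$, the translation $\tau$ agrees with $\sigma=\exp(\xi(x_0)\xi'(x')\p_0)$, for suitable smooth $\xi,\xi'$ with compact support. So it suffices to show that $h\sigma h^{-1}$ is short.

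Apply Lemma \ref{flows} to the support $D$ of $\xi\xi'$. Choose smooth functions $\rho_\nu\ge0$, with compact support in $V_\nu$, such that the interiors of the sets $\{\rho_\nu=1\}$ cover $D$. Take $\delta$ so small that every set of diameter at most $2\delta$ which meets $D$ lies in one of these sets. By \eqref{partition}, $\sigma$ is the product of the eight commuting axial maps $\sigma_c=\exp(\xi\xi'\chi_c\p_0)$. Fix $c$.

The support of $\sigma_c$ is a compact subset of finitely many tubes $J\times U$, where $J$ is a closed interval and $U$ is an open cell of the grid $\delta\ZZ^3-c$. Let $\Lambda$ be the union of their central segments. By Lemma \ref{segments}, $h$ agrees with a short map $\tilde h$ on a neighbourhood $O$ of $\Lambda$. We now squeeze the support of $\sigma_c$ into $O$. Let $\kappa$ be the product, in any order, of the axial maps
\[
\exp\Big(t\,\rho_\nu(x)\sin\frac{2\pi(x_l+c_l)}{\delta}\;\p_l\Big),\qquad l=1,2,3,\quad\nu=1,\dots,17^4,
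\]
where $t>0$. Then $\kappa$ is short, and $h\kappa h^{-1}$ is short by Lemma \ref{flows}. The bounds do not depend on $t$.

Each factor preserves every cross-section $\{x_0\}\times U$, and moves one coordinate monotonically towards its central value. If the cross-section meets $D$, then for some $\nu$ we have $\rho_\nu=1$ on the whole of it. Since the support of $\sigma_c$ stays away from the walls of the cells, its image under $\kappa$ lies in $O$ when $t$ is large. The map $\sigma'=\kappa\sigma_c\kappa^{-1}$ is then short and supported in $O$, so that $h\sigma'h^{-1}=\tilde h\sigma'\tilde h^{-1}$. Hence
\[
h\sigma_ch^{-1}=(h\kappa h^{-1})^{-1}\circ\tilde h\sigma'\tilde h^{-1}\circ(h\kappa h^{-1})
\]
is short.
\end{proof}

\subsection{Proof of Theorem \ref{depth} and of Corollary \ref{riemann}}

By Propositions \ref{axial} and \ref{short}, there is an absolute $n$ such that $\Phi$ is a uniform limit on $\cB$ of compositions $k_n\circ\dots\circ k_1$, with $k_\nu$ univalent on a ball $B(c_\nu,R_\nu)$ with real centre. Put $\alpha_\nu(q)=c_\nu+R_\nu q$ and $\alpha_{n+1}=\id$. The functions $\alpha_1^{-1}$ and $\alpha_{\nu+1}^{-1}\circ k_\nu\circ\alpha_\nu$ are regular and univalent on $\BB$, and they have the same composition. This proves the theorem with $N=n+1$.

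Suppose that $\Omega$ is diffeomorphic to $\RR^4$, and let $K\subset\Omega$ be compact. There are an orientation preserving embedding $\Phi:\cB\to\Omega$ and $r<1$ such that $K\subset\Phi(B(0,r))$. If $F$ is as in Theorem \ref{depth} and $\eps$ is small, then $F(\BB)\subseteq\Omega$. Moreover $K\subset F(\BB)$, by comparison of the degrees of $F$ and $\Phi$ on $B(0,r)$.

Conversely, if (ii) holds, every compact subset of $\Omega$ lies in an open subset diffeomorphic to $\RR^4$. By the Brown--Stallings lemma \cite[Lemma 3]{Mil}, a manifold with this property is diffeomorphic to $\RR^4$. \qed

\begin{thebibliography}{99}\small

\bibitem{AL} E. Anders\'en, L. Lempert, \emph{On the group of holomorphic automorphisms of $\mathbb C^n$}, Invent. Math. 110 (1992), 371--388.

\bibitem{And} R. D. Anderson, \emph{The algebraic simplicity of certain groups of homeomorphisms}, Amer. J. Math. 80 (1958), 955--963.

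\bibitem{AS} N. Arcozzi, G. Sarfatti, \emph{Invariant metrics for the quaternionic Hardy space}, J. Geom. Anal. 25 (2015); arXiv:1312.5906.

\bibitem{BS1} C. Bisi, C. Stoppato, \emph{The Schwarz--Pick lemma for slice regular functions}, Indiana Univ. Math. J. 61 (2012), 297--317.

\bibitem{BS2} C. Bisi, C. Stoppato, \emph{Regular vs. classical M\"obius transformations of the quaternionic unit ball}, in: Advances in Hypercomplex Analysis, Springer, 2013; arXiv:1209.2351.

\bibitem{BL} F. Boniver, P. B. A. Lecomte, \emph{A remark about the Lie algebra of infinitesimal conformal transformations of the Euclidian space}, arXiv:math/9901034.

\bibitem{DF} S. DeMichelis, M. H. Freedman, \emph{Uncountably many exotic $\RR^4$'s in standard 4-space}, J. Differential Geom. 35 (1992), 219--254.

\bibitem{GGS} S. G. Gal, J. O. Gonz\'alez-Cervantes, I. Sabadini, \emph{Univalence results for slice regular functions of a quaternion variable}, Complex Var. Elliptic Equ. 60 (2015).

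\bibitem{GSS} G. Gentili, C. Stoppato, D. C. Struppa, \emph{Regular Functions of a Quaternionic Variable}, Springer, 2013.

\bibitem{GS} G. Gentili, D. C. Struppa, \emph{A new theory of regular functions of a quaternionic variable}, Adv. Math. 216 (2007), 279--301.

\bibitem{HNW} E. Hairer, S. P. N{\o}rsett, G. Wanner, \emph{Solving Ordinary Differential Equations I}, 2nd ed., Springer, 1993.

\bibitem{Hir} M. W. Hirsch, \emph{Differential Topology}, Springer, 1976.

\bibitem{Klee} V. L. Klee, \emph{Some topological properties of convex sets}, Trans. Amer. Math. Soc. 78 (1955), 30--45.

\bibitem{KM} J. Koll\'ar, F. Mangolte, \emph{Cremona transformations and diffeomorphisms of surfaces}, Adv. Math. 222 (2009); arXiv:0809.3720.

\bibitem{Kol} A. N. Kolmogorov, \emph{On the representation of continuous functions of many variables by superposition of continuous functions of one variable and addition}, Dokl. Akad. Nauk SSSR 114 (1957), 953--956.

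\bibitem{Luk} A. M. Lukatskii, \emph{The structure of Lie algebras of spherical vector fields and the diffeomorphism groups of $S^n$ and $RP^n$}, Sibirsk. Mat. Zh. 18 (1977).

\bibitem{Mil} J. Milnor, \emph{Differential topology}, in: Lectures on Modern Mathematics II, Wiley, 1964.

\bibitem{Ogi} V. I. Ogievetsky, \emph{Infinite-dimensional algebra of general covariance group as the closure of finite-dimensional algebras of conformal and linear groups}, Lett. Nuovo Cimento 8 (1973), 988--990.

\bibitem{QB1} R. Quiroga-Barranco, \emph{Geometric structures on the quaternionic unit ball and slice regular M\"obius transformations}, arXiv:2402.13175.

\bibitem{QB2} R. Quiroga-Barranco, \emph{Lie theory of the slice Riemannian geometry on the quaternionic unit ball}, arXiv:2502.18669.

\bibitem{Sto} C. Stoppato, \emph{Regular Moebius transformations of the space of quaternions}, Ann. Global Anal. Geom. 39 (2011); arXiv:0811.0965.

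\bibitem{Tes} T. Teshima, I. Ishikawa, K. Tojo, K. Oono, M. Ikeda, M. Sugiyama, \emph{Coupling-based invertible neural networks are universal diffeomorphism approximators}, Adv. Neural Inf. Process. Syst. 33 (2020).

\end{thebibliography}

\end{document}
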